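\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\chis}[1]{\chi_s'(#1)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Sig}[1]{\Sigma\left[#1\right]}

\begin{document}

\title{\textbf{Strong edge colorings beyond the covers of Kneser graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lu\v{z}ar, M\'{a}\v{c}ajov\'{a}, \v{S}koviera, and Sot\'{a}k
proved that the $k$-regular graphs with strong chromatic index
$2k-1$ are the covers of the Kneser graph $K(2k-1,k-1)$. We show
that every other $k$-regular graph on $n$ vertices needs at least
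$\max\{2k,\,2k-2+2k/\log_2(2n)\}$ colors, and that an arbitrary
graph of average degree $d$ needs at least
$2d-2+(2-o(1))d/\log_2n$. We also prove that a strong coloring with
at most $2d$ colors, where $d\ge3$, has at least $2^{d-1}$ palettes
up to complementation, and that the graphs attaining this bound
are the covers of the cube ($d$ even) and of the folded cube ($d$
odd). Consequently, if a graph on $n$ vertices decomposes into $t$
induced matchings of size $n/4$, then $t\le2\log_2n+2$. This is
sharp, and improves the bound $(6+o(1))\log_2n$ of Fox, Huang, and
Sudakov.
\end{abstract}

\section{Introduction}

An edge coloring of a graph $G$ is \textit{strong} if all its color
classes are induced matchings, and the \textit{strong chromatic
index} $\chis{G}$ is the least number of colors in such a coloring.
Our graphs are finite and simple and have at least one edge. The
edges meeting a given edge of a $k$-regular graph already use
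$2k-1$ colors. Faudree et al.~\cite{FSGT} observed that this many
colors suffice for the Kneser graph $K(2k-1,k-1)$, in which two
$(k-1)$-subsets of a $(2k-1)$-set are adjacent when they are
disjoint. Lu\v{z}ar et al.~\cite[Theorem~2.2]{LMSS} found all the
regular graphs with this property.

\begin{theorem}[Lu\v{z}ar, M\'{a}\v{c}ajov\'{a}, \v{S}koviera, Sot\'{a}k]
\label{thm:lmss}
For $k\ge3$, a $k$-regular graph $G$ satisfies $\chis{G}=2k-1$ if
and only if it covers $K(2k-1,k-1)$. Given a strong coloring with
$2k-1$ colors, a covering projection is obtained by sending each
vertex to the set of colors absent from it.
\end{theorem}

Regularity is not essential here. By the Cauchy--Schwarz
inequality, a graph of average degree $d$ needs at least $2d-1$
colors, and only regular graphs can attain this value; see Li,
Ning, and Xie~\cite{LNX}, who combined this fact with
Theorem~\ref{thm:lmss} in their work on anti-Ramsey functions.

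With $2d$ colors regularity is no longer forced, and less is known.
This case includes the graphs on $n$ vertices that decompose into
induced matchings of size $n/4$, for which the best result we know
of is the following~\cite[Theorem~1.3]{FHS}.

\begin{theorem}[Fox, Huang, Sudakov]\label{thm:fhs}
If the edge set of a graph on $n$ vertices can be partitioned into
$t$ induced matchings of size $n/4$, then $t\le(6+o(1))\log_2n$.
\end{theorem}

Fox, Huang, and Sudakov also gave examples with $t=2\log_2n+2$ and
showed that no regular graph does better. For general graphs a
factor of three separates their two bounds.

The purpose of this paper is to carry Theorem~\ref{thm:lmss} past
the minimum number of colors. That theorem says that the
\textit{palettes} of a coloring with $2k-1$ colors, that is, the
sets of colors seen at the vertices, form a Kneser graph. In
Theorem~\ref{thm:main} we prove that a strong coloring of any graph
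of average degree $d\ge3$ with at most $2d$ colors has at least
$2^{d-1}$ palettes up to complementation, and that the extremal
graphs are the covers of a cube or a folded cube. As a result, the
bound in Theorem~\ref{thm:fhs} drops to the sharp value
$2\log_2n+2$, for every $n$.

In Section~\ref{sec:more} we allow any number of colors and obtain
$$
\chis{G}\ge 2d-2+(2-o(1))\frac{d}{\log_2n}\,,
$$
which is asymptotically tight both for the Kneser graphs and for
the cubes. For a $k$-regular graph that does not cover
$K(2k-1,k-1)$, where Theorem~\ref{thm:lmss} gives
$\chis{G}\ge2k$, we get in addition
$\chis{G}\ge2k-2+2k/\log_2(2n)$. Section~\ref{sec:girth} shows that
no finite list of simple base graphs describes all $k$-regular
graphs with strong chromatic index $2k$, and that for every $k\ge4$
there are bipartite $k$-regular graphs of arbitrarily large girth
which need $2k+1$ colors. We close with open problems.

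\section{Main results}\label{sec:main}

Let $\sigma$ be a proper edge coloring with colors from a set $C$
of size $t$; we do not require that every color be used. Write
$P(v)$ for the palette of a vertex $v$. Then $\sigma$ is strong if
and only if
\begin{equation}\label{eq:strong}
P(u)\cap P(v)=\{\sigma(uv)\}\quad\text{for every edge }uv.
\end{equation}
We call the unordered pair $\{P(v),C\setminus P(v)\}$ the
\textit{split} of $v$, and denote by $p(\sigma)$ the number of
distinct splits. It is at most the number of vertices.

A graph $G$ \textit{covers} $H$ if some surjective homomorphism
$G\to H$ is bijective on the neighborhood of each vertex. Pulling a
coloring back from $H$ to $G$ preserves the palettes, so it
preserves both \eqref{eq:strong} and the number of splits.

Our base graphs are the following. For $k\ge3$ let $g_i\in\Z_2^k$
be the vector whose only zero is in position $i$, and let $X_k$ be
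the Cayley graph of the group $\langle g_1,\ldots,g_k\rangle$ with
these generators. For even $k$ the $g_i$ form a basis, and $X_k$ is
the cube $Q_k$. For odd $k$ they span the vectors of even weight,
and their only relation is $g_1+\cdots+g_k=0$. In this case $X_k$
is the \textit{folded cube}, obtained from $Q_k$ by identifying
antipodal vertices. For instance, $X_3=K_4$, and $X_5$ is the
Clebsch graph. Give the edge joining $y$ to $y+g_i$ the color
$(i,y_i)$. The palette of $y$ is $\{(i,y_i):1\le i\le k\}$, so this
is a strong coloring with $2k$ colors and $2^{k-1}$ splits. In
different coordinates, these are the examples
of~\cite[Section~3]{FHS}; see also~\cite{FSGT}.

\medskip

As in \cite{FHS}, most of the work is done for bipartite graphs,
where palettes on one side can be compared with complements of
palettes on the other. Up to and including Lemma~\ref{lm:bip}, let
$B$ be a bipartite graph with $N$ vertices and average degree $d$,
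let $\sigma$ be a strong coloring of $B$ with $t$ colors, and put
$\kappa=t/2$. Let $\eps(v)=1$ on one side and $\eps(v)=-1$ on the
other. An edge is always written as $uv$ with $\eps(u)=1$.

The \textit{label} $A(v)$ is $P(v)$ if $\eps(v)=1$, and
$C\setminus P(v)$ otherwise. Let $m$ be the number of distinct
labels. Set
\begin{align*}
h(v)&=|A(v)|-\kappa=\eps(v)(\deg v-\kappa),\\
D(v,w)&=|A(v)\mathbin{\triangle}A(w)|,\\
b(v,w)&=|P(v)\cap(A(v)\mathbin{\triangle}A(w))|.
\end{align*}
Since $b(v,w)$ equals $|A(v)\setminus A(w)|$ if $\eps(v)=1$ and
$|A(w)\setminus A(v)|$ otherwise,
\begin{equation}\label{eq:b}
2b(v,w)=D(v,w)+\eps(v)\bigl(h(v)-h(w)\bigr).
\end{equation}
For an edge $uv$ let $\mu=\mu(uv)=t+1-\deg u-\deg v$ be the number
of colors absent from both ends. By \eqref{eq:strong},
\begin{equation}\label{eq:edge}
A(u)\setminus A(v)=\{\sigma(uv)\},\qquad D(u,v)=1+\mu,\qquad
h(v)-h(u)=\mu-1.
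\end{equation}

For functions on the vertices, $\E f$ is the average of $f$ and
$\langle f,g\rangle=\E(fg)$. For a function $F$ on the edges we
write $\Sig{F}=\frac2N\sum_{uv}F(uv)$. Thus $\Sig{1}=d$ and
$\Sig{f(u)+f(v)}=2\E(f\deg)$. Put
$$
x=d-\kappa=\langle\eps,h\rangle,\qquad S=\E h^2+\kappa x,\qquad
J=\Sig{\max(\mu-1,0)},
$$
and let $\Var=\E h^2-x^2$ be the variance of the degrees. Taking
$f=\deg-\kappa$ gives
\begin{equation}\label{eq:mu}
\Sig{1-\mu}=2S,\qquad\text{equivalently,}\qquad
\Sig{\mu}=(t+1-2d)\,d-2\Var.
\end{equation}
In particular $t\ge2d-1$, and equality forces $B$ to be regular.

We bound $m$ from below by an entropy argument. Call a function
\textit{admissible} if it has the form
$\rho(v,w)=\lambda D(v,w)+\eta|h(v)-h(w)|$ with $\lambda,\eta\ge0$.
Such a function is symmetric, satisfies the triangle inequality,
and vanishes when $A(v)=A(w)$. Define
$$
\Phi(\rho)=\min_M\ \frac1N\sum_{v,w}M_{vw}\bigl(\ln(NM_{vw})+\rho(v,w)\bigr),
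$$
where $M$ runs over the doubly stochastic matrices indexed by the
vertices of $B$. This is the variational form of matrix scaling,
and the first lemma is standard (see \cite{Sin,Csi}). The idea of
recovering entropy by integrating an estimation error over all
noise levels comes from information theory~\cite{GSV}.

\begin{lemma}\label{lm:scale}
Let $\rho$ and $\rho'$ be admissible.
\begin{itemize}
\item[$(i)$] The minimum is attained by a unique matrix $M^\rho$,
and there are positive numbers $\beta_v$ with
$M^\rho_{vw}=\beta_v\beta_we^{-\rho(v,w)}$.
\item[$(ii)$] $\Phi(0)=0$ and $\Phi(\rho)\le\ln m$.
\item[$(iii)$] With the notation
$\E_\rho f=\frac1N\sum_{v,w}M^\rho_{vw}f(v,w)$, for all
$\Lambda\ge0$ we have
$$
\Phi(\rho+\Lambda\rho')-\Phi(\rho)=\int_0^\Lambda\E_{\rho+\lambda\rho'}\,\rho'\,d\lambda.
$$
\end{itemize}
\end{lemma}

\begin{proof}
The function being minimized is strictly convex, so the minimizer
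is unique and hence symmetric. Its entries are positive, because
$y\ln y$ has slope $-\infty$ at $0$ and we may move towards the
constant matrix. Lagrange multipliers give
$M_{vw}=\alpha_v\beta_we^{-\rho(v,w)}$, and by symmetry we can
rescale so that $\alpha=\beta$.

Jensen's inequality gives $\Phi(0)=0$. Let $N_A$ be the number of
vertices with label $A$. The matrix with entries $1/N_A$ when
$A(v)=A(w)=A$, and $0$ elsewhere, shows that
$\Phi(\rho)\le\sum_A(N_A/N)\ln(N/N_A)\le\ln m$.

Finally, $\lambda\mapsto\Phi(\rho+\lambda\rho')$ is a minimum of
affine functions with bounded slopes, so it is concave and
Lipschitz. Wherever it is differentiable, its derivative is the
slope of the affine function attaining the minimum. This proves
$(iii)$.
\end{proof}

The next lemma says that the rows of $M^\rho$ belonging to adjacent
vertices are hard to tell apart.

\begin{lemma}\label{lm:test}
Let $M=M^\rho$, let $uv$ be an edge, and put $\ell=\rho(u,v)$. For
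every set $Z$ of vertices,
\begin{equation}\label{eq:test}
\sum_{w\in Z}M_{uw}+\sum_{w\notin Z}M_{vw}\ge\frac2{1+e^\ell}\,.
\end{equation}
If $\ell>0$ and equality holds, then $|\rho(u,w)-\rho(v,w)|=\ell$
for every vertex $w$. Furthermore,
\begin{equation}\label{eq:Eb}
\E_\rho b\ge\Sig{\frac1{1+e^{\rho(u,v)}}},
\end{equation}
and equality here implies that each edge attains equality in
\eqref{eq:test} for some $Z$.
\end{lemma}

\begin{proof}
With $K=\beta_u/\beta_v$, the triangle inequality yields
\begin{equation}\label{eq:ratio}
Ke^{-\ell}\le M_{uw}/M_{vw}\le Ke^\ell\quad\text{for all }w.
\end{equation}
Let $a$ and $a'$ be the two sums in \eqref{eq:test}, and let
$y=(a+a')/2$. If $y\ge1/2$, then \eqref{eq:test} holds, strictly
when $\ell>0$. Let $y<1/2$. Then $Z$ and its complement are
nonempty, so $aa'>0$. From \eqref{eq:ratio} we get
$a\ge Ke^{-\ell}(1-a')$ and $1-a\le Ke^\ell a'$. Therefore
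$$
e^{2\ell}\ge\frac{(1-a)(1-a')}{aa'}=1+\frac{1-2y}{aa'}
\ge1+\frac{1-2y}{y^2}=\Bigl(\frac{1-y}{y}\Bigr)^2,
$$
which is \eqref{eq:test}. Equality requires the lower bound in
\eqref{eq:ratio} to be attained on $Z$ and the upper bound off $Z$,
so that $|\rho(u,w)-\rho(v,w)|=\ell$ for all $w$.

Now choose $Z=\{w:\sigma(uv)\notin A(w)\}$ for each edge $uv$. By
\eqref{eq:edge}, the color $\sigma(uv)$ is counted by $b(u,w)$
exactly when $w\in Z$, and by $b(v,w)$ exactly when $w\notin Z$.
Hence the left sides of \eqref{eq:test}, summed over all edges,
give $N\,\E_\rho b$.
\end{proof}

In a regular graph with $t=2d$ we have $h=0$, and so $D=2b$. In
general \eqref{eq:b} gives
\begin{equation}\label{eq:L}
\E_{\lambda D}D=2\,\E_{\lambda D}b-L(\lambda),\qquad\text{where }
L(\lambda)=\langle\eps,h-M^{\lambda D}h\rangle.
\end{equation}
The term $L$ is the price of irregularity. We pay it only for
$\lambda\le\Lambda$, and then continue in a direction that is less
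efficient on edges with $\mu\ne1$ but has no error term. Let
$$
R(y)=\int_y^\infty\frac{dz}{1+e^z}=\ln(1+e^{-y}).
$$

\begin{lemma}\label{lm:path}
For every $\Lambda\ge0$ we have
$\ln m\ge\Sig{W(\mu)}-\int_0^\Lambda L(\lambda)\,d\lambda$, where
$$
W(\mu)=\frac{2\bigl(\ln2-R((1+\mu)\Lambda)\bigr)}{1+\mu}
+\frac{R((1+\mu)\Lambda)}{\max(1,\mu)}\,.
$$
\end{lemma}

\begin{proof}
Lemma~\ref{lm:scale} together with \eqref{eq:edge}, \eqref{eq:Eb},
and \eqref{eq:L} gives
\begin{equation}\label{eq:first}
\Phi(\Lambda D)\ge\int_0^\Lambda
\left(\Sig{\frac2{1+e^{(1+\mu)\lambda}}}-L(\lambda)\right)d\lambda.
\end{equation}
This accounts for the first term of $W$. Next let
$\rho'(v,w)=D(v,w)+|h(v)-h(w)|$. Then $\rho'\ge2b$ by \eqref{eq:b},
and $\rho'(u,v)=2\max(1,\mu)$ on an edge. Apply
Lemma~\ref{lm:scale} and \eqref{eq:Eb} along the ray
$\Lambda D+\eta\rho'$, $\eta\ge0$. We obtain
$$
\ln m-\Phi(\Lambda D)\ge\int_0^\infty
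\Sig{\frac2{1+e^{(1+\mu)\Lambda+2\eta\max(1,\mu)}}}d\eta
=\Sig{\frac{R((1+\mu)\Lambda)}{\max(1,\mu)}},
$$
which accounts for the second term.
\end{proof}

We need two estimates of $L$. The first holds for every $t$.

\begin{lemma}\label{lm:psd}
For all $\lambda\ge0$ we have
$L(\lambda)\le\frac12\bigl(\sqrt{\E h^2}+x\bigr)$.
\end{lemma}

\begin{proof}
For a color $c$, consider the matrix whose $(v,w)$-entry is
$e^{-\lambda}$ if $c\in A(v)\mathbin{\triangle}A(w)$, and $1$
otherwise. It is a nonnegative combination of all-ones principal
blocks, so it is positive semidefinite. The entrywise product of
these matrices has entries $e^{-\lambda D(v,w)}$. By the Schur
product theorem and Lemma~\ref{lm:scale}$(i)$, the matrix
$M=M^{\lambda D}$ is positive semidefinite. Being stochastic, it
has its eigenvalues in $[0,1]$, so $\frac12I-M$ has norm at most
$\frac12$. The claim follows from
$L(\lambda)=\frac12x+\langle\eps,(\frac12I-M)h\rangle$.
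\end{proof}

The second estimate uses the edges of $B$ to produce cancellation
between its two sides when $\lambda$ is small.

\begin{lemma}\label{lm:loss}
If $6\le t\le2d$, then
$\int_0^{2/3}L(\lambda)\,d\lambda\le\frac59S+\frac1{54}J$.
\end{lemma}

\begin{proof}
We have $\kappa\ge3$ and $x\ge0$. Write $M=M^{\lambda D}$, so that
$L(\lambda)=x-\langle\eps,Mh\rangle$. If $t$ is even, then $h$ is
integer-valued and $L(\lambda)\le x+\E|h|\le S$. If $t$ is odd,
then $|h|\ge\frac12$ everywhere, so $\frac12\sqrt{\E h^2}\le\E h^2$
and Lemma~\ref{lm:psd} again gives $L(\lambda)\le S$. The interval
$[\frac13,\frac23]$ thus contributes at most $S/3$, and it remains
to prove
\begin{equation}\label{eq:goal}
\int_0^{1/3}L(\lambda)\,d\lambda\le\frac29S+\frac1{54}J.
\end{equation}

Let $0\le\lambda\le\frac13$. Put $\theta=1$ if $t$ is even and
$\theta=\frac12$ if $t$ is odd, and define
$$
h_1=\theta\operatorname{sign}h,\qquad h_2=h-h_1,\qquad g=Mh_1,\qquad q=M(h_1^2).
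$$
Note that $0\le q\le1$ and $\E q=\E h_1^2$. We claim that every
edge $uv$ satisfies
\begin{equation}\label{eq:lip}
|g(u)-g(v)|\le\ell\,\bigl(q(u)+q(v)\bigr),\qquad\text{where }\ell=(1+\mu)\lambda.
\end{equation}
Suppose that $t$ is even. The interval in \eqref{eq:ratio} contains
$1$, because both rows sum to $1$. So all the ratios lie in
$[e^{-2\ell},e^{2\ell}]$, which means that
$|M_{uw}-M_{vw}|\le\tanh(\ell)(M_{uw}+M_{vw})$. Multiplying by
$|h_1(w)|=h_1(w)^2$ and summing over $w$ gives \eqref{eq:lip}. If
$t$ is odd, then $h_1=\pm\frac12$ and $q=\frac14$. Applying
\eqref{eq:test} to the set where $h_1>0$ and to its complement, we
get $|g(u)-g(v)|\le1-2/(1+e^\ell)\le\ell/2$. This proves the claim.

Since $\kappa\eps=\eps\deg-h$ and
$\ell\le2\lambda+\lambda\max(\mu-1,0)$, it follows that
\begin{align*}
-\kappa\langle\eps,g\rangle
&=\tfrac12\Sig{g(v)-g(u)}+\langle h,g\rangle\\
&\le2\lambda\,\E(q\deg)+\lambda J+\langle h,g\rangle\\
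&=2\lambda\kappa\,\E h_1^2+\lambda J+\E(hg+2\lambda q\eps h).
\end{align*}
The last average is at most $\theta\,\E|h|+2\lambda x$. Indeed, for
even $t$ we have $|g|\le q\le1$ and $2\lambda\le1$, whence
$hg+2\lambda q\eps h\le q(|h|+2\lambda\eps h)\le|h|+2\lambda\eps h$.
For odd $t$ it suffices to use $|g|\le\frac12$, $q=\frac14$, and
$x\ge0$. As $\kappa\ge3$, we conclude that
$$
L(\lambda)=x-\langle\eps,Mh_2\rangle-\langle\eps,g\rangle
\le x+\E|h_2|+2\lambda\,\E h_1^2
+\frac{\theta\,\E|h|+2\lambda x+\lambda J}{3}\,.
$$
Integration yields
$$
\int_0^{1/3}L(\lambda)\,d\lambda\le
\frac{10}{27}x+\frac19\,\E\bigl(3|h_2|+h_1^2+\theta|h|\bigr)+\frac1{54}J.
$$
At a vertex with $h\ne0$ we have $|h|=\theta+y$, where $y=|h_2|$ is
a nonnegative integer. Then $3y\le3\theta y+2y^2$, which is
equivalent to $3|h_2|+h_1^2+\theta|h|\le2h^2$. The latter also
holds where $h=0$. Together with $\frac{10}{27}x\le\frac29\kappa x$
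this gives \eqref{eq:goal}.
\end{proof}

By \eqref{eq:mu}, irregularity forces edges with $\mu=0$ to be
present. We now check that they more than pay for the error term.

\begin{lemma}\label{lm:bip}
If $6\le t\le2d$, then $m\ge2^d$. If moreover $m=2^d$, then $B$ is
$d$-regular, $t=2d$, and $C$ can be partitioned into $d$ pairs so
that every palette contains exactly one color from each pair.
\end{lemma}

\begin{proof}
Take $\Lambda=\frac23$ in Lemma~\ref{lm:path}, and let
$\gamma=\ln2-R(\frac23)=0.2787\ldots>\frac5{18}$. Then
$W(0)=\ln2+\gamma$ and $W(1)=\ln2$. Further,
$$
\ln2-W(2)=\tfrac13\ln2+\tfrac16R(2)=0.2522\ldots<\tfrac7{27}.
$$
For $\mu\ge3$ we have $2/(1+\mu)\ge1/\mu$, so
$W(\mu)\ge(\ln2)/\mu\ge\ln2-\frac7{27}(\mu-1)$. By \eqref{eq:mu},
the edges with $\mu=0$ contribute exactly $2S+J$ to $\Sig{1}$.
Lemmas~\ref{lm:path} and~\ref{lm:loss} therefore give
\begin{align*}
\ln m&\ge d\ln2+\gamma(2S+J)-\tfrac7{27}J-\tfrac59S-\tfrac1{54}J\\
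&=d\ln2+\bigl(\gamma-\tfrac5{18}\bigr)(2S+J).
\end{align*}
As $S,J\ge0$, we obtain $m\ge2^d$.

Assume that $m=2^d$. Then $S=0$, so $h=0$. Hence $B$ is regular of
degree $d=\kappa$, every edge has $\mu=1$, and $L=0$. In the chain
$$
\ln m\ge\int_0^\infty2\,\E_{\lambda D}b\,d\lambda
\ge\int_0^\infty\frac{2d}{1+e^{2\lambda}}\,d\lambda=d\ln2
$$
equality holds throughout, so \eqref{eq:Eb} is an equality for
$\rho=\lambda D$ with some $\lambda>0$. By Lemma~\ref{lm:test},
$|D(u,w)-D(v,w)|=2$ for every edge $uv$ and every vertex $w$. If
$c$ is the color of $uv$ and $c'$ is the color absent from both its
ends, this says that every label contains exactly one of $c$ and
$c'$. The same is then true of every palette.

Fix a vertex, let $c_1,\ldots,c_d$ be the colors of its edges, and
let $c_1',\ldots,c_d'$ be the corresponding absent colors. If
$c_i'=c_j'$ with $i\ne j$, then $c_i$ and $c_j$ belong to the same
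palettes, contrary to \eqref{eq:strong} for an edge of color $c_i$.
Thus the pairs $\{c_i,c_i'\}$ partition $C$, as required.
\end{proof}

We can now prove the counterpart of Theorem~\ref{thm:lmss} for $2d$
colors.

\begin{theorem}\label{thm:main}
Let $G$ be a graph of average degree $d\ge3$. Every strong edge
coloring $\sigma$ of $G$ with at most $2d$ colors satisfies
$p(\sigma)\ge2^{d-1}$. Some such coloring attains equality if and
only if $d$ is an integer and $G$ covers $X_d$.
\end{theorem}

\begin{proof}
Let $B=G\times K_2$ be the bipartite double cover of $G$, with the
coloring pulled back from $G$. It has average degree $d$, and its
labels are the palettes of $G$ and their complements. Hence
$m=2p(\sigma)$. If $t\le5$, then \eqref{eq:mu} shows that $t=5$ and
$G$ is cubic, so $p(\sigma)=10>4$ by Theorem~\ref{thm:lmss}. If
$t\ge6$, the inequality follows from Lemma~\ref{lm:bip}.

Suppose that equality holds. By Lemma~\ref{lm:bip}, the graph $G$
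is $d$-regular, and we can identify $C$ with
$\{1,\ldots,d\}\times\Z_2$ so that
$P(v)=\{(i,f(v)_i):1\le i\le d\}$ for a vector $f(v)\in\Z_2^d$. If
the color of an edge $vw$ has first coordinate $i$, then
$f(w)=f(v)+g_i$ by \eqref{eq:strong}. Each $i$ occurs exactly once
at each vertex. So $f$ maps each component of $G$, bijectively on
neighborhoods, into a translate of $X_d$. As $X_d$ is connected,
this map is onto, and $G$ covers $X_d$.

Conversely, if $G$ covers $X_d$, then the coloring of $X_d$
described above pulls back to a strong coloring of $G$ with $2d$
colors and $2^{d-1}$ splits.
\end{proof}

\begin{corollary}\label{cor:order}
Let $G$ have $n$ vertices and average degree $d\ge3$, and let
$\chis{G}\le2d$. Then $n\ge2^{d-1}$, with equality exactly for the
folded cubes $X_d$ with $d$ odd. If $G$ is bipartite, then
$n\ge2^d$, with equality exactly for the cubes $Q_d$.
\end{corollary}

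\begin{proof}
The first statement follows from Theorem~\ref{thm:main}, since
$n\ge p(\sigma)$ and $X_d$ has $2^{d-1}$ vertices for odd $d$ and
$2^d$ vertices for even $d$. If $G$ is bipartite, apply
Lemma~\ref{lm:bip} to $G$ itself with $t=\lfloor2d\rfloor$ to get
$n\ge m\ge2^d$. In the case of equality, the labels form a
bijection from the vertices to the transversals of the $d$ pairs.
Adjacent labels differ in exactly one pair, by \eqref{eq:edge}. So
$G$ is a $d$-regular spanning subgraph of $Q_d$, that is, $G=Q_d$.
Finally, $Q_d$ covers $X_d$, so $\chis{Q_d}\le2d$.
\end{proof}

This determines the bound in Theorem~\ref{thm:fhs}.

\begin{corollary}\label{cor:rs}
If the edge set of a graph on $n$ vertices can be partitioned into
$t$ induced matchings of average size at least $n/4$, then
$$
t\le2\log_2n+2.
$$
For $t\ge6$, the graphs attaining equality are exactly the folded
cubes of odd degree.
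\end{corollary}

\begin{proof}
The average degree $d$ is at least $t/2$. If $d\ge3$, use
Corollary~\ref{cor:order}. If $d<3$, then $n\ge d+1\ge2^{d-1}$.
\end{proof}

\section{Colorings with more colors}\label{sec:more}

The first part of the above argument applies to any number of
colors. It shows that the number of splits is exponential in the
ratio of $d$ to $t-2d+2$.

\begin{theorem}\label{thm:general}
Let $\sigma$ be a strong edge coloring with $t$ colors of a graph
$G$ of average degree $d$, and put $r=d/(t-2d+2)$. Then
$$
\ln\bigl(2p(\sigma)\bigr)\ge r\ln4-\Bigl(\sqrt{r/8}+\tfrac12\Bigr)\ln(1+r)-2.
$$
If $G$ is regular and $t\ge2d$, then $2p(\sigma)\ge4^r$.
\end{theorem}

\begin{proof}
Again let $B=G\times K_2$, so that $m=2p(\sigma)$, and put
$s=t-2d+2$. By \eqref{eq:mu} we have $s\ge1$ and $\Var\le sd/2$,
and the average of $1+\mu$ over the edges is at most $s$. The
function $y\mapsto1/(1+e^y)$ is convex and decreasing on
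$[0,\infty)$, so
$$
\Sig{\frac2{1+e^{(1+\mu)\lambda}}}\ge\frac{2d}{1+e^{s\lambda}}\,.
$$
Since $\E h^2=\Var+x^2$, Lemma~\ref{lm:psd} shows that $L(\lambda)$
is at most $L_0=\frac12\sqrt{\Var}+\max(x,0)$. From
\eqref{eq:first} and Lemma~\ref{lm:scale}$(ii)$ we now obtain
$$
\ln m\ge2r\bigl(\ln2-R(s\Lambda)\bigr)-\Lambda L_0
\quad\text{for all }\Lambda\ge0.
$$
If $G$ is regular and $t\ge2d$, then $L_0=0$, and we let
$\Lambda\to\infty$. In general $x=1-s/2\le\frac12$, so
$L_0/s\le\sqrt{r/8}+\frac12$. Choosing $s\Lambda=\ln(1+r)$ makes
$2rR(s\Lambda)\le2r/(1+r)\le2$, and the theorem follows.
\end{proof}

Solving for $t$, we arrive at the strengthening of
Theorem~\ref{thm:lmss} announced in the introduction.

\begin{corollary}\label{cor:general}
Let $G$ be a graph with $n$ vertices and average degree $d$.
\begin{itemize}
\item[$(i)$] If $G$ is $k$-regular with $k\ge3$, then either $G$
covers $K(2k-1,k-1)$ and $\chis{G}=2k-1$, or
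$$
\chis{G}\ge\max\Bigl\{2k,\ 2k-2+\frac{2k}{\log_2(2n)}\Bigr\}.
$$
\item[$(ii)$] In general, $\chis{G}\ge2d-2+(2-o(1))\,d/\log_2n$,
where the $o(1)$ term depends only on $n$ and tends to $0$ as
$n\to\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
Take $t=\chis{G}$, so that $t=2d-2+d/r$, and recall that
$p(\sigma)\le n$. If a $k$-regular graph does not cover
$K(2k-1,k-1)$, then $t\ge2k$ by Theorem~\ref{thm:lmss}, and
Theorem~\ref{thm:general} gives $2r\le\log_2(2n)$. For an arbitrary
graph, Theorem~\ref{thm:general} gives $2r\le(1+o(1))\log_2n$.
\end{proof}

\begin{remark}
{\rm For the folded cubes of odd degree, both terms of the maximum
in $(i)$ equal $\chis{G}$. The constant $2$ in front of
$d/\log_2n$ in $(ii)$ is attained by two different families: the
Kneser graphs, with $\chis{G}=2d-1$ and $\log_2n=(2-o(1))d$, and
the cubes, with $\chis{G}=2d$ and $\log_2n=d$.}
\end{remark}

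\section{Coverings, girth, and $2k$ colors}\label{sec:girth}

It is suggested in \cite[Section~5]{LMSS} that strongly
$6$-edge-colorable cubic graphs might have a description resembling
Theorem~\ref{thm:lmss}. Theorem~\ref{thm:main} provides one when
the number of splits is as small as possible. Without such a
restriction, finitely many simple base graphs are never enough.

\begin{theorem}\label{thm:nolist}
Let $k\ge3$. For every finite family $\mathcal F$ of simple graphs
there is a connected $k$-regular graph $G$ with $\chis{G}=2k$ which
covers no member of $\mathcal F$.
\end{theorem}

\begin{proof}
Let $H$ and $H'$ be disjoint connected $k$-regular graphs, strongly
colored from the same set of $2k$ colors. Choose an edge $uv$ of
$H$ and an edge $u'v'$ lying on a cycle of $H'$. By
\eqref{eq:strong}, we can permute the colors of $H'$ so that
$P(u')=P(u)$ and $P(v')=P(v)$. The two edges then have the same
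color. Replace them with $uv'$ and $u'v$, keeping this color. The
new graph is connected and $k$-regular, and \eqref{eq:strong} still
holds.

Starting from copies of $K(2k-1,k-1)$ and $Q_k$, we thus obtain
connected strongly $2k$-edge-colorable $k$-regular graphs of every
sufficiently large order divisible by
$a=\gcd\bigl(\binom{2k-1}{k-1},2^k\bigr)$. By Kummer's theorem, the
exponent of $2$ in $\binom{2k}{k}=2\binom{2k-1}{k-1}$ is the number
$\omega$ of ones in the binary expansion of $k$. So
$a\le2^{\omega-1}\le k$.

Let $G$ be such a graph of order $aq$, with $q$ a large prime. A
simple graph covered by $G$ is connected and $k$-regular, so its
order divides $aq$ and exceeds $k$. This order is therefore a
multiple of $q$. For large $q$ it follows that $G$ covers neither a
member of $\mathcal F$ nor $K(2k-1,k-1)$, and $\chis{G}=2k$ by
Theorem~\ref{thm:lmss}.
\end{proof}

Theorem~\ref{thm:lmss} was used in \cite{LMSS} to find bipartite
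cubic graphs of arbitrarily large girth that need six colors.
Cranston~\cite{Cra} obtained the lower bound $2k$ in every degree
$k$, and conjectured that $2k$ colors suffice for bipartite graphs
of maximum degree $k$ and large girth. For large $k$ far more
colors can be necessary, as shown by Mahdian~\cite{Mah}. A first
moment count, like the one used for cubic graphs in~\cite{DWZ},
shows that the conjecture fails from $k=4$ on.

\begin{theorem}\label{thm:girth}
For every $k\ge4$ and every $g\ge3$ there is a bipartite
$k$-regular graph $G$ of girth at least $g$ with $\chis{G}\ge2k+1$.
\end{theorem}

\begin{proof}
Take two sides of $2a$ vertices each, attach $k$ half-edges to
every vertex, and join the half-edges of the two sides by a
uniformly random bijection. For fixed $k$ and $g$, the probability
that the result is a simple graph of girth at least $g$ tends to a
positive limit as $a\to\infty$ (see \cite{Wor,MWW}). There are
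$2ka$ edges, so a strong coloring with $2k$ colors would contain an
induced matching of size $a$.

To specify such a matching together with the bijection, choose $a$
vertices on each side and one half-edge at each of them, and join
these half-edges in one of $a!$ ways. On each side, the other
$(k-1)a$ half-edges at the chosen vertices must be joined to the
$ka$ half-edges at the unchosen vertices of the opposite side,
which can be done in $(ka)!/a!$ ways. This leaves $a$ half-edges on
each side, to be joined in $a!$ ways. The expected number of
induced matchings of size $a$ is thus
$$
\binom{2a}{a}^2k^{2a}\,\frac{((ka)!)^2}{(2ka)!}
=(1+o(1))\sqrt{\frac{k}{\pi a}}\,\Bigl(\frac{4k}{2^k}\Bigr)^{2a}
$$
by Stirling's formula. Since $4k\le2^k$ for $k\ge4$, this tends to
$0$. Hence for large $a$ some outcome has girth at least $g$ and no
induced matching of size $a$.
\end{proof}

\section{Conclusion}

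The smallest $k$-regular graphs that are strongly colorable with
$2k-1$ and with $2k$ colors have $2^{(2+o(1))k}$ and
$2^{(1+o(1))k}$ vertices, respectively, and
Theorem~\ref{thm:general} gives the right exponent in both cases.
With $2k+1$ colors it gives at least $2^{2k/3-1}$ vertices, and we
have no matching construction.

\begin{question}
For a fixed integer $s\ge3$, are there $k$-regular graphs on
$2^{(2/s+o(1))k}$ vertices with strong chromatic index at most
$2k-2+s$?
\end{question}

The count in the proof of Theorem~\ref{thm:girth} is only just
sufficient for $k=4$, and it fails for $k=3$. The following
question from \cite{LMSS} is therefore not settled by our results.

\begin{question}
Do six colors suffice for a strong edge coloring of every cubic
graph of sufficiently large girth?
\end{question}

\end{document}
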